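\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}

\title{Graphs of high chromatic number with minimum degree above the chromatic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allen, B\"ottcher, Griffiths, Kohayakawa, and Morris conjectured that if an $r$-chromatic graph $H$ has chromatic threshold $\frac{2r-5}{2r-3}$, then the $n$-vertex $H$-free graphs of minimum degree greater than $\frac{2r-5}{2r-3}n$ have bounded chromatic number. We disprove this for every $r\geq 3$. Moreover, when $H$ is the join of a forest and a complete $(r-2)$-partite graph with parts of size $s \geq 2$, we show that the conjecture holds if and only if the forest has maximum degree one.
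\end{abstract}

\section{Introduction}

In 1973, Erd\H{o}s and Simonovits asked which minimum degree forces a graph with no subgraph isomorphic to a fixed graph $H$ to have bounded chromatic number~\cite{ES}. The \emph{chromatic threshold} $\delta_\chi(H)$ is the infimum of all $d>0$ such that the $H$-free graphs $G$ with $\delta(G)\geq d|V(G)|$ have bounded chromatic number. A construction of Hajnal~\cite{ES} and a theorem of Thomassen~\cite{T02} give $\delta_\chi(K_3)=1/3$. Goddard and Lyle~\cite{GL} and Nikiforov~\cite{Nik} showed that for all $r\geq 3$ the threshold of $K_r$ is
\[\lambda_r:=\frac{2r-5}{2r-3}.\]
Allen, B\"ottcher, Griffiths, Kohayakawa, and Morris~\cite{ABGKM} then determined the threshold of every graph. If $\chi(H)=r\geq 3$, it is one of $\frac{r-3}{r-2}$, $\lambda_r$, and $\frac{r-2}{r-1}$, and it is at most $\lambda_r$ exactly when deleting some $r-2$ independent sets from $H$ leaves a forest. See~\cite{HL} for an account of more recent developments.

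The definition allows the bound on the chromatic number to grow as $d$ approaches the threshold. For cliques this does not happen. Brandt and Thomass\'e~\cite{BT} proved that every triangle-free graph $G$ with $\delta(G)>|V(G)|/3$ is four-colourable, and {\L}uczak and Thomass\'e~\cite{LT} gave a short proof with a larger constant. Similarly, every $K_r$-free graph $G$ with $\delta(G)>\lambda_r|V(G)|$ is $(r+1)$-colourable~\cite{GL,Nik}. We call a graph $H$ with $\chi(H)=r\geq 3$ \emph{tame} if the $H$-free graphs $G$ with $\delta(G)>\lambda_r|V(G)|$ have bounded chromatic number. In the closing section of their paper, Allen et al.\ proposed that cliques are typical in this respect.

\begin{conjecture}[\cite{ABGKM}]\label{conj:main}
Every graph $H$ with $\chi(H)=r\geq 3$ and $\delta_\chi(H)=\lambda_r$ is tame.
\end{conjecture}

We show that Conjecture~\ref{conj:main} is false for every $r$, and we locate the point at which it fails. This requires some notation. The \emph{join} $G_1\vee G_2$ consists of disjoint copies of $G_1$ and $G_2$ and all edges between them. We write $K_q(s)$ for the complete $q$-partite graph with parts of size $s$. A set of vertices is \emph{thin} if it induces a subgraph of maximum degree at most one.

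Let $F$ be a forest with at least one edge. The graph $F\vee K_{r-2}(s)$ is $r$-chromatic and contains $K_r$, so by the results above its threshold is $\lambda_r$. Conversely, every $r$-chromatic graph with threshold $\lambda_r$ is a subgraph of such a join. Our main theorem decides the conjecture for these graphs.

\begin{theorem}\label{thm:main}
Let $r\geq 3$ and $s\geq 2$, and let $F$ be a forest with at least one edge. Then $F\vee K_{r-2}(s)$ is tame if and only if $F$ has maximum degree one.
\end{theorem}

For instance, taking $r=3$, $s=2$, and $F$ the path on three vertices shows that the wheel with four spokes is a counterexample to Conjecture~\ref{conj:main}. Both directions of Theorem~\ref{thm:main} come from statements about arbitrary graphs $H$.

\begin{theorem}\label{thm:positive}
Let $H$ be a graph with $\chi(H)=r\geq 3$ in which the deletion of some $r-2$ independent sets leaves a thin set. Then there is a constant $C$ such that every $H$-free graph $G$ with $\delta(G)\geq\lambda_r|V(G)|$ satisfies $\chi(G)\leq C$.
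\end{theorem}

\begin{theorem}\label{thm:negative}
Let $H$ be a tame graph with $\chi(H)=r\geq 3$. Then $H$ has disjoint independent sets $S_1,\ldots,S_{r-2}$ such that $F:=H-(S_1\cup\cdots\cup S_{r-2})$ is a forest, and the neighbours in $F$ of each vertex of $S_1$ form a thin set.
\end{theorem}

To our knowledge, Conjecture~\ref{conj:main} had been verified only for cliques. Theorem~\ref{thm:positive} covers every graph with an edge whose removal lowers the chromatic number. It also covers every non-bipartite graph on at most four vertices, so the wheel above is a counterexample of minimum order.

Our strategy resembles in outline the work of Koerts, Moore, and Spirkl on orientations of cycles in dense digraphs~\cite{KMS}, which in turn builds on an argument of Thomassen~\cite{T07}. To find a cycle, they pass to a \emph{cohesive} set. This is a set of large chromatic number in which each vertex shares many out-neighbours with most of the others, so that a path found inside it can be completed from outside. In our setting, adjacent vertices may share almost no neighbours. We therefore measure cohesion by the number of cliques between neighbourhoods. A single edge inside a cohesive set then determines the structure of the graph, and a count along shortest odd cycles produces $H$.

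To avoid a cycle, Koerts, Moore, and Spirkl replace the Kneser graph in Hajnal's construction by a core suited to the forbidden subgraph, in their case a directed shift graph. They attach new vertices to prescribed subsets of the core, and clone vertices until all degrees are linear. Our construction has a similar shape, with the following core.

\begin{theorem}\label{thm:core}
For all integers $c,g\geq 2$ there is a graph $U$ with $\chi(U)\geq c$ and no cycle of length at most $g$, together with a random thin set $I\subseteq V(U)$ such that $\Prob(v\in I)>1/2$ for every $v\in V(U)$.
\end{theorem}

With independent sets in place of thin sets, Kneser graphs bring these probabilities arbitrarily close to $1/2$, but no graph with an edge can have them all exceed $1/2$. Allowing an induced matching is enough to cross this barrier.

Section~\ref{sec:positive} contains the proof of Theorem~\ref{thm:positive}. In Section~\ref{sec:constructions} we build the core and deduce Theorems~\ref{thm:negative} and~\ref{thm:main}. Section~\ref{sec:related} lists what remains open.

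\subsection{Notation and terminology}

Graphs are finite and simple, and subgraphs need not be induced. We write $N(v)$ for the neighbourhood of a vertex $v$, and $d_A(v)$ for $|N(v)\cap A|$. The \emph{non-neighbours} of $v$ are the vertices outside $N(v)$, including $v$ itself. Two disjoint sets are \emph{complete} to each other if all edges between them are present. A \emph{$k$-clique} is a set of $k$ pairwise adjacent vertices, and an \emph{ordered $k$-clique} is a $k$-tuple of pairwise adjacent vertices. We let $[k]=\{1,\ldots,k\}$. Throughout, $q:=r-2$, so that
\[\lambda_r=1-\frac{1}{q+1/2}.\]

\section{Graphs with a thin set left after deleting $r-2$ independent sets}\label{sec:positive}

Every graph satisfying the hypothesis of Theorem~\ref{thm:positive} is a subgraph of $mK_2\vee K_q(s)$ for some $m$ and $s$, where $mK_2$ is a matching with $m$ edges. In this section we therefore fix $m,q,s\geq 1$ and set $H:=mK_2\vee K_q(s)$. We rely on three known results.

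\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{thm:erdos}
There exists $\eta=\eta(q,s)>0$ such that, for large $n$, every family of at least $n^{q-\eta}$ subsets of $[n]$ of size $q$ contains all transversals of some $q$ disjoint sets of size $s$.
\end{theorem}

\begin{theorem}[Kierstead, Szemer\'edi, and Trotter~\cite{KST}]\label{thm:kst}
For each $k\geq 2$ there is a constant $c_k$ such that every graph with at most $n$ vertices and chromatic number greater than $k+1$ has an odd cycle of length at most $c_kn^{1/k}$.
\end{theorem}

\begin{theorem}[Frieze and Kannan~\cite{FK}]\label{thm:fk}
For each $\beta>0$ there is an integer $M$ with the following property. Every $n$-vertex graph has a vertex partition $P_1,\ldots,P_M$, with empty parts allowed, and numbers $d_{ij}=d_{ji}\in[0,1]$ such that for all vertex sets $A$ and $B$, the number of adjacent pairs in $A\times B$ is within $\beta n^2$ of $\sum_{i,j}d_{ij}|A\cap P_i||B\cap P_j|$.
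\end{theorem}

For an edge $e=xy$, let $\kappa(e)$ be the number of $q$-cliques contained in $N(x)\cap N(y)$. The next lemma is the only place where we use that $H$ is forbidden.

\begin{lemma}\label{lem:fewcliques}
There exists $\zeta>0$ such that the following holds for large $n$. If $G$ is an $H$-free graph on $n$ vertices, and $L$ is a subgraph of $G$ with maximum degree at most two and at most $n^\zeta$ edges, then
\[\sum_{e\in E(L)}\kappa(e)\leq 3mn^q.\]
\end{lemma}
\begin{proof}
Let $\eta$ be given by Theorem~\ref{thm:erdos}, and let $\zeta:=\eta/(m+1)$. The vertex set of a matching with $m$ edges is complete to fewer than $n^{q-\eta}$ of the $q$-cliques of $G$. Indeed, otherwise Theorem~\ref{thm:erdos} gives a copy of $K_q(s)$ complete to the matching, and hence a copy of $H$.

For a $q$-clique $Q$, let $L_Q$ be the set of edges of $L$ that are complete to $Q$. The sum in the statement equals $\sum_Q|L_Q|$. Each edge of $L$ meets at most two others, so if $|L_Q|\geq 3m$, then $L_Q$ contains a matching with $m$ edges. There are thus at most $|E(L)|^mn^{q-\eta}$ such cliques $Q$, and they contribute at most $|E(L)|^{m+1}n^{q-\eta}\leq n^q$. The remaining cliques contribute at most $(3m-1)n^q$.
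\end{proof}

We next define cohesive sets, borrowing the term from~\cite{KMS}. For vertex sets $A_0,\ldots,A_q$, let $\tau(A_0,\ldots,A_q)$ be the number of ordered $(q+1)$-cliques in $A_0\times\cdots\times A_q$.

\begin{definition}
Let $G$ be a graph on $n$ vertices and let $\gamma>0$. A set $X\subseteq V(G)$ is \emph{$\gamma$-cohesive} if for all $x,x_0,\ldots,x_q\in X$,
\[\bigl|\tau(N(x_0),\ldots,N(x_q))-\tau(N(x),\ldots,N(x))\bigr|\leq\gamma n^{q+1}.\]
\end{definition}

To find such sets, we sort the vertices by their degrees into a regular partition, as is done in~\cite{ABGKM}.

\begin{lemma}\label{lem:cohesive}
For each $\gamma>0$ there is an integer $f(\gamma)$ such that the vertex set of every graph can be partitioned into at most $f(\gamma)$ sets that are $\gamma$-cohesive.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:fk} with $\beta:=\gamma/(4q^2)$. Let $a(u,v)\in\{0,1\}$ indicate adjacency, and let $d(u,v):=d_{ij}$ for $u\in P_i$ and $v\in P_j$. We have
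\[\tau(A_0,\ldots,A_q)=\sum_{v_0\in A_0,\ldots,v_q\in A_q}\ \prod_{i<j}a(v_i,v_j).\]
Let $\tau^*$ be the same expression with $d$ in place of $a$. We pass from $\tau$ to $\tau^*$ by replacing one factor at a time. When the factor indexed by $i<j$ is replaced and all variables other than $v_i$ and $v_j$ are fixed, the change has the form
\[\sum_{u,v}\bigl(a(u,v)-d(u,v)\bigr)\phi(u)\psi(v)\]
for functions $\phi,\psi$ with values in $[0,1]$. This is bilinear in $\phi$ and $\psi$, so its absolute value is largest when both are indicator functions, and is therefore at most $\beta n^2$. It follows that $|\tau-\tau^*|\leq q^2\beta n^{q+1}$.

Put $x$ and $y$ in the same class if $\lfloor Md_{P_i}(x)/(\beta n)\rfloor=\lfloor Md_{P_i}(y)/(\beta n)\rfloor$ for all $i\in[M]$. There are at most $(M/\beta+1)^M$ classes. If $x$ and $y$ are in the same class, then $\sum_i|d_{P_i}(x)-d_{P_i}(y)|\leq\beta n$. Hence replacing $N(x)$ by $N(y)$ in one argument changes $\tau^*$ by at most $\beta n^{q+1}$. Since $(2q^2+q+1)\beta\leq\gamma$, each class is $\gamma$-cohesive.
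\end{proof}

In the rest of this section we consider sequences of graphs whose order $n$ tends to infinity. We suppress the index of the sequence. All asymptotic estimates are uniform over the vertices and edges involved.

The following lemma describes the graphs we have to handle. It is related to the stability theorems of Kim, Liu, Shangguan, Wang, Wu, and Xue~\cite{stability}. Our later count cannot absorb an error of $o(n)$ in the degrees, so we need the exact conclusion $|V_i|\leq D$, and we give a direct proof.

\begin{lemma}\label{lem:structure}
Consider a sequence of graphs $G$ on $n$ vertices with $\chi(G)\to\infty$ and $\kappa(e)=o(n^q)$ for all edges $e$. Suppose that each vertex has at most $D$ non-neighbours, where $D=n/(q+1/2)+o(n)$. Then, for large $n$, there is a partition $V_1,\ldots,V_q,U$ of $V(G)$ such that
\begin{itemize}
\item each $V_i$ is independent and satisfies $D-o(n)\leq|V_i|\leq D$; and
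\item all but $o(n)$ vertices of $G[U]$ are isolated in $G[U]$.
\end{itemize}
\end{lemma}
\begin{proof}
We start with two observations. First, choosing vertices one at a time shows that for $a>0$,
\begin{equation}\label{eq:greedy}
\text{every set of at least $(q-1)D+a$ vertices contains at least $a^q$ ordered $q$-cliques.}
\end{equation}
Second, for every vertex $v$, the number of $(q+1)$-cliques in $N(v)$ is at most
\begin{equation}\label{eq:link}
\sum_{u\in N(v)}\kappa(uv)=o(n^{q+1}).
\end{equation}

\begin{claim}\label{claim:P}
There is a set $P$ with $|P|\geq qD-o(n)$ that contains only $o(n^{q+1})$ ordered $(q+1)$-cliques.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:P}]
Let $\gamma\to0$ slowly enough that $f(\gamma)<\chi(G)$. By Lemma~\ref{lem:cohesive}, some $\gamma$-cohesive set contains an edge $xy$. Let $P:=N(x)\cup N(y)$. Every ordered $(q+1)$-clique in $P$ is counted by $\tau(N(x_0),\ldots,N(x_q))$ for some $x_0,\ldots,x_q\in\{x,y\}$. By cohesion and~\eqref{eq:link}, each of these $2^{q+1}$ numbers is $o(n^{q+1})$.

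Since $\kappa(xy)=o(n^q)$, it follows from~\eqref{eq:greedy} that $|N(x)\cap N(y)|\leq(q-1)D+o(n)$. Therefore $|P|\geq 2(n-D)-(q-1)D-o(n)=qD-o(n)$.
\end{proof}

\begin{claim}\label{claim:parts}
There is a partition $P_0,P_1,\ldots,P_q$ of $V(G)$ with $|P_0|=D/2+o(n)$ and $|P_i|=D+o(n)$ for $i\in[q]$, such that only $o(n^2)$ pairs of vertices from different parts are non-adjacent.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:parts}]
By~\eqref{eq:greedy}, the set $P$ contains $\Omega(n^q)$ ordered $q$-cliques $w=(w_1,\ldots,w_q)$. Let $h_0(w)$ be the number of common neighbours of $w_1,\ldots,w_q$ in $P$. For $i\in[q]$, let $h_i(w)$ be the number of edges among the vertices of $P$ that are adjacent to $w_j$ for all $j\neq i$. By Claim~\ref{claim:P}, we have $\sum_wh_0(w)=o(n^{q+1})$ and $\sum_wh_i(w)=o(n^{q+2})$. We may thus fix $w$ with $h_0(w)=o(n)$ and $h_i(w)=o(n^2)$ for all $i\in[q]$.

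The $q$ sets $P\setminus N(w_i)$ each have size at most $D$, and their union has size $|P|-h_0(w)\geq qD-o(n)$. Hence only $o(n)$ vertices lie in two or more of them. Let $P_i$ be the set of vertices that lie in $P\setminus N(w_i)$ and in none of the other sets, and let $P_0:=V(G)\setminus(P_1\cup\cdots\cup P_q)$. These sets have the required sizes.

For $i\in[q]$, the set $P_i$ spans at most $h_i(w)=o(n^2)$ edges. A vertex $v\in P_i$ has at most $D-|P_i|+d_{P_i}(v)$ non-neighbours outside $P_i$. Summing over all $i\in[q]$ and $v\in P_i$ gives the bound $o(n^2)$.
\end{proof}

Let $k\in\{q,q+1\}$, and take subsets of size at least $\beta n$ from $k$ different parts. By Claim~\ref{claim:parts}, at least $(\beta n)^k-o(n^k)$ of their transversals are cliques. Comparing this with~\eqref{eq:link} and with the bound on $\kappa$, we see that if $\beta\to0$ slowly enough, then
\begin{itemize}
\item[(a)] each vertex has fewer than $\beta n$ neighbours in at least one of $P_0,\ldots,P_q$; and
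\item[(b)] the ends of each edge have fewer than $\beta n$ common neighbours in at least two of $P_0,\ldots,P_q$.
\end{itemize}

For $i\in[q]$, let $V_i$ be the set of vertices with fewer than $\beta n$ neighbours in $P_i$. A vertex of $V_i$ has at most $D-|P_i|+\beta n=o(n)$ non-neighbours outside $P_i$. Thus $V_1,\ldots,V_q$ are disjoint, and each of them is independent by~(b). In particular, $|V_i|\leq D$. Let $U$ consist of the remaining vertices. By~(a), a vertex of $U$ has fewer than $\beta n$ neighbours in $P_0$, and so it has at most $D/2+o(n)$ non-neighbours outside $P_0$.

Call a vertex \emph{typical} if it has at most $D/10$ non-neighbours outside its own part $P_i$. By Claim~\ref{claim:parts}, all but $o(n)$ vertices are typical. A typical vertex has more than $\beta n$ neighbours in every part other than its own. Hence, by~(a), the typical vertices of $P_i$ lie in $V_i$ for each $i\in[q]$. This gives $|V_i|\geq D-o(n)$, and shows that all typical vertices of $U$ lie in $P_0$.

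Finally, a typical vertex of $P_0$ and any vertex of $U$ have at least $D-D/10-D/2-o(n)$ common neighbours in each of $P_1,\ldots,P_q$. They are therefore non-adjacent by~(b). So every typical vertex of $U$ is isolated in $G[U]$.
\end{proof}

The structure given by Lemma~\ref{lem:structure} forces the edges of every short odd cycle in $U$ to lie in many cliques, provided that the cycle has few neighbours in $U$.

\begin{lemma}\label{lem:cycle}
In the setting of Lemma~\ref{lem:structure}, write $n=(q+1/2)D-z$. Let $C$ be an odd cycle of length $\ell$ in $G[U]$ such that $\ell z=o(n)$ and $\sum_{x\in V(C)}d_U(x)=o(n)$. Then
\[\sum_{e\in E(C)}\kappa(e)\geq\bigl(1/2-o(1)\bigr)D^q.\]
\end{lemma}
\begin{proof}
Let $b:=\sum_{i\in[q]}(D-|V_i|)$. Then $0\leq b=o(n)$, each $V_i$ has size at least $D-b$, and $|U|=D/2+b-z$. Choose $v_i\in V_i$ uniformly and independently for $i\in[q]$, and let $Q:=\{v_1,\ldots,v_q\}$. Define
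\[p:=\frac{b}{2(D-b)}.\]

As $V_i$ is independent, each of its vertices has at most $D-|V_i|$ non-neighbours outside $V_i$. The expected number of non-neighbours of $v_i$ in $Q\setminus\{v_i\}$ is thus at most $(D-|V_i|)/(D-b)$. Summing over $i$ counts each non-adjacent pair twice, so
\begin{equation}\label{eq:notclique}
\Prob(Q\text{ is not a clique})\leq p.
\end{equation}

A vertex $x\in V(C)$ has $|U|-d_U(x)$ non-neighbours in $U$, and hence at most $D/2-b+z+d_U(x)$ non-neighbours outside $U$. By the union bound,
\[\Prob(x\text{ is not complete to }Q)\leq\frac{D/2-b+z+d_U(x)}{D-b}=\frac12-p+\frac{z+d_U(x)}{D-b}.\]
Let $Y$ be the number of vertices of $C$ that are complete to $Q$, and let $Y':=Y-(\ell-1)/2$. Our assumptions on $C$ give
\begin{equation}\label{eq:mean}
\Exp[Y']\geq\frac12+\ell p-o(1).
\end{equation}
An independent set in $C$ has at most $(\ell-1)/2$ vertices, so at least $Y'$ edges of $C$ are complete to $Q$. Since $Y'\leq\ell$, it follows from~\eqref{eq:notclique} and~\eqref{eq:mean} that
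\[\frac{\sum_{e\in E(C)}\kappa(e)}{|V_1|\cdots|V_q|}\ \geq\ \Exp\bigl[Y'\cdot\mathbf{1}_{\{Q\text{ is a clique}\}}\bigr]\ \geq\ \Exp[Y']-\ell p\ \geq\ \frac12-o(1).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Suppose that the theorem fails for $H=mK_2\vee K_q(s)$. Then there is a sequence of $H$-free graphs $G_0$ on $n_0$ vertices with $\delta(G_0)\geq\lambda_rn_0$ and $\chi(G_0)\to\infty$. In particular, $n_0\to\infty$. Each vertex has at most $D:=n_0/(q+1/2)$ non-neighbours.

Let $\omega:=\min\{\log n_0,\sqrt{\chi(G_0)}\}$, and call an edge $e$ of $G_0$ \emph{heavy} if $\kappa(e)\geq n_0^q/\omega$. By Lemma~\ref{lem:fewcliques}, there is no matching of $\lfloor3m\omega\rfloor+1$ heavy edges. Delete the vertices of a maximal matching of heavy edges, and let $G$ be the resulting graph. The number $z$ of deleted vertices is at most $6m\omega$. Thus $G$ has $n=(q+1/2)D-z$ vertices, where $z=O(\log n)$. Moreover, $\chi(G)\to\infty$, and $\kappa(e)=o(n^q)$ for all edges $e$ of $G$. Let $V_1,\ldots,V_q,U$ be the partition given by Lemma~\ref{lem:structure}. Then $\chi(G[U])\geq\chi(G)-q\to\infty$.

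Fix integers $K>9m(q+1/2)^q$ and $k>\max\{2,1/\zeta\}$, where $\zeta$ is given by Lemma~\ref{lem:fewcliques}. For $j=1,\ldots,K$ in turn, let $C_j$ be a shortest odd cycle in
\[G_j:=G[U]-\bigl(V(C_1)\cup\cdots\cup V(C_{j-1})\bigr).\]
A shortest odd cycle is induced, so deleting it lowers the chromatic number by at most three. Hence these cycles exist for large $n$, and by Theorem~\ref{thm:kst} each has length $O(n^{1/k})$.

Every vertex of $G_j$ has at most three neighbours on $C_j$. This is clear for vertices of $C_j$, and when $C_j$ is a triangle. Otherwise, three neighbours of a vertex outside $C_j$ would split $C_j$ into three paths, and we could close one of them to a shorter odd cycle. Only $o(n)$ vertices of $U$ have a neighbour in $U$, and there are $O(n^{2/k})$ edges between $C_j$ and the earlier cycles. Therefore $\sum_{x\in V(C_j)}d_U(x)=o(n)$, and Lemma~\ref{lem:cycle} applies to $C_j$.

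The graph $L:=C_1\cup\cdots\cup C_K$ has maximum degree two and $O(n^{1/k})=o(n^\zeta)$ edges. For large $n$, Lemmas~\ref{lem:cycle} and~\ref{lem:fewcliques} give
\[\frac{K}{3}\left(\frac{n}{q+1/2}\right)^q\leq\frac{KD^q}{3}\leq\sum_{e\in E(L)}\kappa(e)\leq3mn^q,\]
contrary to the choice of $K$.
\end{proof}

\section{Constructions with thin neighbourhoods}\label{sec:constructions}

We build the core by iterating Tutte's construction of graphs with large chromatic number~\cite{Tutte}. In that construction, copies of the previous graph are attached by matchings to the hyperedges of a hypergraph of large chromatic number. We need a hypergraph that is compatible with the random thin set of the previous graph, and the next lemma provides one. Its proof is in the spirit of Szemer\'edi's argument, via a theorem of Kleitman~\cite{Kleitman}, that Kneser graphs of sets with density just below $1/2$ have unbounded chromatic number. See~\cite{BBHLM} for a hypergraph version of that argument.

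For $0\leq p\leq1$, let $\mu_p$ be the distribution of a random subset of $[n]$ containing each element independently with probability $p$. A family of sets is \emph{decreasing} if it is closed under taking subsets. Harris's inequality~\cite{Harris} states that
\[\mu_p(\mathcal D_1\cap\cdots\cap\mathcal D_c)\geq\mu_p(\mathcal D_1)\cdots\mu_p(\mathcal D_c)\]
for all decreasing families $\mathcal D_1,\ldots,\mathcal D_c$ of subsets of $[n]$.

\begin{lemma}\label{lem:ramsey}
Let $U$ be a graph with a random thin set $I$ such that $\Prob(v\in I)>1/2$ for all $v\in V(U)$, and let $c\geq1$. Let $t$ be sufficiently large and let $n:=2t-1$. Then for every $c$-colouring of the $t$-element subsets of $[n]$, there are $t$-element sets $(A_v)_{v\in V(U)}$, all of one colour and not necessarily distinct, such that
\begin{equation}\label{eq:columns}
\{v\in V(U):j\in A_v\}\text{ is thin for every }j\in[n].
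\end{equation}
\end{lemma}
\begin{proof}
Let $k:=|V(U)|$. Subsets of thin sets are thin. By discarding vertices from $I$ at random, we may thus assume that $\Prob(v\in I)=p$ for all $v$, where $p>1/2$. By the law of large numbers, for large $t$ we have
\[\mu_p\bigl(\{B\subseteq[n]:|B|<t\}\bigr)<k^{-c}.\]

For $a\in[c]$, let $\mathcal D_a$ be the family of subsets of $[n]$ that contain no $t$-element set of colour $a$. These families are decreasing, and their intersection consists of the sets of size less than $t$. By Harris's inequality, there is a colour $a$ with $\mu_p(\mathcal D_a)<1/k$.

Let $I_1,\ldots,I_n$ be independent copies of $I$, and let $B_v:=\{j\in[n]:v\in I_j\}$ for $v\in V(U)$. Each $B_v$ has distribution $\mu_p$. By the union bound, there is an outcome in which no $B_v$ belongs to $\mathcal D_a$. Choose a $t$-element set $A_v\subseteq B_v$ of colour $a$ for each $v$. Then $\{v:j\in A_v\}\subseteq I_j$, so~\eqref{eq:columns} holds.
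\end{proof}

To exclude short cycles, we use the sparse incomparability lemma. Say that $R\subseteq X^k$ is \emph{$c$-Ramsey} if for every $c$-colouring of $X$, some tuple in $R$ has all its entries of one colour. The \emph{incidence graph} of $R$ is the bipartite graph on $X\cup R$ that joins each tuple to its entries. The following is a special case of a theorem of Feder and Vardi on relational structures, which extends work of Ne\v{s}et\v{r}il and R\"odl~\cite{NR}.

\begin{theorem}[Feder and Vardi~\cite{FV}]\label{thm:sparse}
Let $c,g,k\geq2$, let $X_0$ be a finite set, and let $R_0\subseteq X_0^k$ be $c$-Ramsey. Then there are a finite set $X$, a $c$-Ramsey set $R\subseteq X^k$, and a map $X\to X_0$ sending each tuple of $R$ to a tuple of $R_0$, such that each tuple of $R$ has $k$ distinct entries and the incidence graph of $R$ has no cycle of length at most $g$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
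We fix $g$ and use induction on $c$. For $c=2$, take $U=K_2$ and $I=V(U)$. Now suppose that $U$ and $I$ satisfy the theorem for $c$. We construct a graph $U^+$ and a random set $I^+$ that satisfy it for $c+1$.

Let $t$ and $n=2t-1$ be as in Lemma~\ref{lem:ramsey}. Let $X_0$ be the family of $t$-element subsets of $[n]$, and let $R_0$ be the set of all tuples $(A_v)_{v\in V(U)}$ satisfying~\eqref{eq:columns}. Then $R_0$ is $c$-Ramsey. Let $X$ and $R$ be given by Theorem~\ref{thm:sparse}, and write $A(x)\in X_0$ for the image of $x\in X$.

To form $U^+$, start with $X$ as an independent set. For each tuple $\rho=(x_v)_{v\in V(U)}$ in $R$, add a new copy $U_\rho$ of $U$, and join the copy of each vertex $v$ to $x_v$. Let $Y:=V(U^+)\setminus X$. Each $y\in Y$ has exactly one neighbour in $X$, which we denote by $x(y)$.

\begin{claim}\label{claim:tutte}
We have $\chi(U^+)\geq c+1$, and $U^+$ has no cycle of length at most $g$.
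\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:tutte}]
In a proper $c$-colouring of $U^+$, some tuple $\rho\in R$ would be monochromatic. Its colour could not appear on $U_\rho$, contradicting $\chi(U)\geq c$.

Cycles inside a copy $U_\rho$ have length greater than $g$ by induction. Contracting every copy $U_\rho$ to a single vertex turns $U^+$ into the incidence graph of $R$, and creates no parallel edges. Any other cycle of $U^+$ becomes a closed trail with at least one edge. This trail contains a cycle of the incidence graph, so the original cycle has length greater than $g$.
\end{proof}

\begin{claim}\label{claim:bias}
There is a random thin set $I^+$ in $U^+$ that contains each vertex with probability greater than $1/2$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:bias}]
For $j\in[n]$, let
\[T_j:=\{x\in X:j\notin A(x)\}\cup\{y\in Y:j\in A(x(y))\}.\]
No edge between $X$ and $Y$ has both ends in $T_j$, and by~\eqref{eq:columns} the intersection of $T_j$ with each copy $U_\rho$ is thin. Hence $T_j$ is thin. For each $y\in Y$, the set $X\cup\{y\}$ induces a single edge, so it is thin as well.

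Let $\alpha\in(0,1)$. With probability $1-\alpha$, let $I^+:=T_j$ for a uniformly random $j\in[n]$. With probability $\alpha$, let $I^+:=X\cup\{y\}$ for a uniformly random $y\in Y$. Writing $\theta:=t/n>1/2$, we obtain
\[\Prob(x\in I^+)=1-(1-\alpha)\theta\qquad\text{and}\qquad\Prob(y\in I^+)=(1-\alpha)\theta+\frac{\alpha}{|Y|}\]
for all $x\in X$ and $y\in Y$. At $\alpha=1-1/(2\theta)$, which is positive, the first expression equals $1/2$ and the second is greater than $1/2$. The first expression is strictly increasing in $\alpha$. For a slightly larger $\alpha$, both are therefore greater than $1/2$.
\end{proof}

Claims~\ref{claim:tutte} and~\ref{claim:bias} complete the induction.
\end{proof}

It remains to raise the minimum degree. We attach one vertex to each thin set of the core, and clone it in proportion to the probability of that set.

\begin{theorem}\label{thm:dense}
For all $r\geq3$ and $c,g\geq2$ there exists $\varepsilon>0$ such that there are arbitrarily large graphs $G$ with the following properties.
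\begin{itemize}
\item[(i)] We have $\chi(G)\geq c$ and $\delta(G)\geq(\lambda_r+\varepsilon)|V(G)|$.
\item[(ii)] There are disjoint independent sets $V_1,\ldots,V_{r-2}$ such that $G':=G-(V_1\cup\cdots\cup V_{r-2})$ has no cycle of length at most $g$, and the neighbours in $G'$ of each vertex of $V_1$ form a thin set.
\end{itemize}
\end{theorem}
\begin{proof}
Let $U$ and $I$ be given by Theorem~\ref{thm:core}. Choose $\eta\in(0,1/2]$ such that $\Prob(v\in I)\geq1/2+\eta$ for all $v\in V(U)$. We keep $U$ fixed and let an integer $N$ tend to infinity.

For each thin set $T\subseteq V(U)$, add $\lfloor N\cdot\Prob(I=T)\rfloor$ new vertices whose neighbourhood in $U$ is exactly $T$. Let $V_1$ be the set of all these vertices, so that $|V_1|=N+O(1)$. Add a set $V_0$ of $\lfloor(1/2+\eta)N\rfloor$ vertices, and sets $V_2,\ldots,V_q$ of $N$ vertices each. Make the independent sets $V_0,V_1,\ldots,V_q$ pairwise complete, and make $V(U)$ complete to $V_2\cup\cdots\cup V_q$. Let $G$ be the resulting graph.

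The graph $G'$ consists of $U$ and the isolated vertices of $V_0$. The neighbourhood in $G'$ of a vertex of $V_1$ is $T\cup V_0$ for some thin set $T$. This proves~(ii). Also, $\chi(G)\geq\chi(U)\geq c$.

A vertex of $V_i$, for $0\leq i\leq q$, has at most $|V_i|+|V(U)|\leq N+O(1)$ non-neighbours. A vertex of $U$ has at most $(1/2-\eta)N+O(1)$ non-neighbours in $V_1$, and its other non-neighbours lie in $V_0\cup V(U)$. So it also has at most $N+O(1)$ non-neighbours. Since $|V(G)|=(q+1/2+\eta)N+O(1)$, we obtain
\[\frac{\delta(G)}{|V(G)|}\geq1-\frac{1}{q+1/2+\eta}-o(1).\]
The limit of the right-hand side is greater than $\lambda_r$, which proves~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Apply Theorem~\ref{thm:dense} with $g=|V(H)|$. As $H$ is tame, the graph $G$ contains a copy of $H$ when $c$ is large enough. Let $S_i$ be the set of vertices of this copy that lie in $V_i$. The required properties follow from~(ii).
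\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $F$ has maximum degree one, then $F\vee K_{r-2}(s)$ is tame by Theorem~\ref{thm:positive}. Otherwise, $F\vee K_{r-2}(s)$ contains the complete $r$-partite graph $K:=K_{1,2,\ldots,2}$. Every $K$-free graph is then also $(F\vee K_{r-2}(s))$-free, so it suffices to show that $K$ is not tame.

Suppose that $K$ is tame, and let $S_1,\ldots,S_{r-2}$ be as in Theorem~\ref{thm:negative}. Each $S_i$ lies within one part of $K$. Deleting these sets leaves no triangle, so they must be $r-2$ whole parts. The two remaining parts induce $K_{1,2}$ or $K_{2,2}$, and each vertex of $S_1$ is complete to them. Neither graph has maximum degree at most one, a contradiction.
\end{proof}

\section{Related problems}\label{sec:related}

Theorems~\ref{thm:positive} and~\ref{thm:negative} agree on the joins in Theorem~\ref{thm:main}, but they leave a gap for general graphs. The first asks that the whole remaining forest be thin. The second only asks this of the parts of the forest seen by the individual vertices of $S_1$.

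\begin{question}
Which $r$-chromatic graphs with chromatic threshold $\lambda_r$ are tame?
\end{question}

Our construction shows more than the failure of Conjecture~\ref{conj:main}, since the minimum degree in Theorem~\ref{thm:dense} exceeds $\lambda_r|V(G)|$ by a linear amount. For $H=K_{1,2,\ldots,2}$, the largest chromatic number of an $H$-free graph $G$ with $\delta(G)\geq(\lambda_r+\varepsilon)|V(G)|$ is thus finite for each $\varepsilon>0$, but tends to infinity as $\varepsilon\to0$. The growth obtained from our proof is very slow, because each step of the induction divides the available margin by the order of the new graph.

\begin{question}
How large can the chromatic number of a $K_{1,2,2}$-free graph $G$ with $\delta(G)\geq(1/3+\varepsilon)|V(G)|$ be, as a function of $\varepsilon$?
\end{question}

Finally, our proof of Theorem~\ref{thm:positive} gives no useful value for the constant $C$, whereas for cliques and minimum degree greater than $\lambda_r|V(G)|$ the bound is $r+1$. It would be interesting to find the best bound for large graphs $G$ when $H=mK_2\vee K_{r-2}(s)$.

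\begin{thebibliography}{99}

\bibitem{ABGKM}
P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa, and R.~Morris.
The chromatic thresholds of graphs.
\emph{Advances in Mathematics}, 235:261--295, 2013.

\bibitem{BBHLM}
J.~Balogh, J.~Butterfield, P.~Hu, J.~Lenz, and D.~Mubayi.
On the chromatic thresholds of hypergraphs.
\emph{Combinatorics, Probability and Computing}, 25(2):172--212, 2016.

\bibitem{BT}
S.~Brandt and S.~Thomass\'e.
Dense triangle-free graphs are four-colorable: a solution to the Erd\H{o}s--Simonovits problem.
Manuscript.

\bibitem{Tutte}
B.~Descartes.
Solution to advanced problem no.~4526.
\emph{American Mathematical Monthly}, 61:352, 1954.

\bibitem{Erdos}
P.~Erd\H{o}s.
On extremal problems of graphs and generalized graphs.
\emph{Israel Journal of Mathematics}, 2:183--190, 1964.

\bibitem{ES}
P.~Erd\H{o}s and M.~Simonovits.
On a valence problem in extremal graph theory.
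\emph{Discrete Mathematics}, 5:323--334, 1973.

\bibitem{FV}
T.~Feder and M.~Y. Vardi.
The computational structure of monotone monadic SNP and constraint satisfaction: a study through Datalog and group theory.
\emph{SIAM Journal on Computing}, 28(1):57--104, 1998.

\bibitem{FK}
A.~Frieze and R.~Kannan.
Quick approximation to matrices and applications.
\emph{Combinatorica}, 19(2):175--220, 1999.

\bibitem{GL}
W.~Goddard and J.~Lyle.
Dense graphs with small clique number.
\emph{Journal of Graph Theory}, 66(4):319--331, 2011.

\bibitem{Harris}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proceedings of the Cambridge Philosophical Society}, 56:13--20, 1960.

\bibitem{HL}
X.~Huang and H.~Liu.
Minimum-degree thresholds beyond bounded colourability.
arXiv:2610.39759, 2026.

\bibitem{KST}
H.~A. Kierstead, E.~Szemer\'edi, and W.~T. Trotter.
On coloring graphs with locally small chromatic number.
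\emph{Combinatorica}, 4:183--185, 1984.

\bibitem{stability}
J.~Kim, H.~Liu, C.~Shangguan, G.~Wang, Z.~Wu, and Y.~Xue.
Stability with minuscule structure for chromatic thresholds.
Preprint, 2025.

\bibitem{Kleitman}
D.~J. Kleitman.
Families of non-disjoint subsets.
\emph{Journal of Combinatorial Theory}, 1:153--155, 1966.

\bibitem{KMS}
H.~Koerts, B.~Moore, and S.~Spirkl.
Orientations of cycles in digraphs of high chromatic number and high minimum out-degree.
arXiv:2503.20045, 2025.

\bibitem{LT}
T.~{\L}uczak and S.~Thomass\'e.
Coloring dense graphs via VC-dimension.
arXiv:1007.1670, 2010.

\bibitem{NR}
J.~Ne\v{s}et\v{r}il and V.~R\"odl.
Chromatically optimal rigid graphs.
\emph{Journal of Combinatorial Theory, Series B}, 46:133--141, 1989.

\bibitem{Nik}
V.~Nikiforov.
Chromatic number and minimum degree of $K_r$-free graphs.
arXiv:1001.2070, 2010.

\bibitem{T02}
C.~Thomassen.
On the chromatic number of triangle-free graphs of large minimum degree.
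\emph{Combinatorica}, 22:591--596, 2002.

\bibitem{T07}
C.~Thomassen.
On the chromatic number of pentagon-free graphs of large minimum degree.
\emph{Combinatorica}, 27:241--243, 2007.

\end{thebibliography}

\end{document}
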